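\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\var}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Infinitely many solutions for the critical H\'enon equation]{Infinitely many non-radial solutions for the critical quasi-linear H\'enon equation in high dimensions}
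\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study positive finite energy solutions of
\[
-\Delta_pu=|x|^\al u^{p_\al^*-1}\quad\text{in }\R^N,\qquad p_\al^*=\frac{p(N+\al)}{N-p}.
\]
We prove that, for every $p>1$ and every $\al>0$, this equation has infinitely many non-radial solutions, with energies tending to infinity, as soon as $N$ is large. It suffices that $\frac{p(N+\al)}{p+\al}$ exceed a constant depending only on $p$. In a fixed high dimension, this covers every $\al$ in an interval $(0,\al_0]$ with $\al_0$ of order $N$. The solutions have $k^2$ peaks along a product of spheres, and their profile is close to a doubly periodic solution of the logarithmic Schr\"odinger equation. The proof combines a fixed point argument for the potential $|x|^\al u^{p^*_\al-p}$ with Picone and Pohozaev identities. It uses neither a Kelvin transform nor the linearized $p$-Laplacian.
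\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the critical quasi-linear H\'enon equation
\begin{equation}\label{eq}
-\Delta_pu=|x|^\al u^{q-1},\quad u>0\quad\text{in }\R^N,\qquad u\in D^{1,p}(\R^N),
\end{equation}
where $1<p<N$, $\al>0$ and $q:=p_\al^*=\frac{p(N+\al)}{N-p}$. Rotations and the dilations $u\mapsto s^{\frac{N-p}p}u(s\,\cdot)$ preserve the equation and the energy $\int|\nabla u|^p$. We call two solutions \emph{equivalent} if they differ by such transformations. The radial solutions are the dilations of
\[
U_\al(x)=C_{N,p,\al}\big(1+|x|^{\frac{p+\al}{p-1}}\big)^{-\frac{N-p}{p+\al}},
\]
see \cite[Theorem 1.1]{DDGL}. In particular, they all have the same energy.

\medskip

For $\al=0$, every solution is radial about some point \cite{Sc,Ve}. For $\al>0$, the exponent $q$ is larger than the Sobolev exponent, and symmetry can fail. When $p=2$, Gladiali, Grossi and Neves \cite{GGN} found continua of non-radial solutions bifurcating from $U_\al$ at the even integers $\al$. Dai, Duan, Gui and Li \cite{DDGL} obtained such continua for all $1<p<N$, at an explicit sequence of values $\al(2)<\al(3)<\cdots$. These results do not say which values of $\al$ are reached along the continua. It was conjectured in \cite{GGN} that, for $p=2$, they stay at the even integers.

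This conjecture was disproved by Jiang and Xiong \cite{JX}. Then Le \cite{Le}, minimizing on a cone of monotone functions, obtained for $p=2$ a non-radial solution for every $\al>2$, and a second one for $\al>6$ in even dimension. He also announces concentrating solutions for $\al$ near $0$ and near some other special values, and leaves open the case $\al=2$ with $N$ odd. For $p=2$, $\al=2$ and $N$ even, there is an explicit one-parameter family \cite{GGN}. For $p\neq2$, we know of no existence result in the literature at a prescribed value of $\al$.

\medskip

Two basic questions remain. Given $p$ and $\al>0$, does \eqref{eq} have a non-radial solution? If so, is the set of solutions finite, or at least bounded in energy, up to equivalence? We answer both in high dimensions. The relevant quantity is
\begin{equation}\label{M}
M:=\frac{p(N+\al)}{p+\al}\in(p,N).
\end{equation}
It satisfies $q=\frac{Mp}{M-p}$, so $M$ is the (fractional) dimension in which $q$ is the Sobolev exponent. If $N-M\le\frac32$, we put $\beta:=N-M$. Otherwise we let $\beta$ be the number in $(\frac12,\frac32]$ such that $M+\beta$ is an integer. Our main result is the following.

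\begin{thm}\label{main}
For every $p>1$ there is $M_0=M_0(p)>p$ with the following property. Let $N>p$ and $\al>0$ satisfy $M\ge M_0$. Then, for every sufficiently large integer $k$, equation \eqref{eq} has a non-radial solution $u_k\in C^1(\R^N)\cap L^\infty(\R^N)$ such that
\[
C^{-1}k^{2-\beta}\le\int_{\R^N}|\nabla u_k|^p\md x\le Ck^{2-\beta},\qquad
\sup_{\R^N}|x|^{\frac{N-p}p}u_k\ge C^{-1}k^{\frac{M-p}p},
\]
where $C$ does not depend on $k$. Each $u_k$ satisfies $u_k\sim|x|^{-\frac{N-p}{p-1}}$ at infinity.
\end{thm}

\begin{cor}\label{cor}
Let $p>1$. Equation \eqref{eq} has infinitely many pairwise inequivalent non-radial solutions\\
(i) for every $\al>0$, in all dimensions $N\ge M_0+\frac{M_0-p}{p}\,\al$;\\
(ii) in every dimension $N>M_0$, for all $0<\al\le\frac{p(N-M_0)}{M_0-p}$.
\end{cor}

Both conditions are restatements of $M\ge M_0$, and $2-\beta\ge\frac12$, so the corollary is immediate.

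\begin{rem}
No value of $\al$ is excluded from the interval in (ii). In high dimensions, the unique radial solution is therefore accompanied by infinitely many others as soon as $\al$ becomes positive, well before the first bifurcation value $\al(2)$. Moreover, the solutions admit no a priori bound in either of the two scale invariant norms in Theorem \ref{main}. To our knowledge, this is new also for $p=2$. In that case the theorem includes $\al=2$ in large odd dimensions.
\end{rem}

\begin{rem}
The constant $M_0$ comes from compactness arguments and is not explicit. We make no claim when $M<M_0$, that is, in low dimensions or for $\al$ much larger than $N$.
\end{rem}

Let us describe the difficulties and the ideas of the proof. The solutions $u_k$ have $k^2$ peaks along a submanifold $\Sigma=S^1\times S^1\times S^{l-1}$; the last factor is absent if $N-M\le\frac32$. At scales below the distance between the peaks, the problem has effective dimension $M+\beta>M$ and is supercritical. At larger scales it has dimension $M+\beta-2<M$ and is subcritical. The solutions balance these two effects. They are of saddle type, so minimization does not find them. Also, the peaks are not close to Aubin--Talenti bubbles as $k\to\infty$, because $\beta$ is fixed.

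In order to find the profile of a peak, we use $1/M$ as a small parameter. In the right variables, the equation becomes $-\Delta\psi=\psi\log\psi$ as $M\to\infty$, for every $p$. This equation separates, and has a family of solutions which are Gaussian in some variables and periodic in two others.

In order to handle the degeneracy of $\Delta_p$ and the supercritical growth, we take the potential $V=|x|^\al u^{q-p}$ as the unknown, and let $u$ be the first eigenfunction of $-\Delta_pu=\Lambda Vu^{p-1}$. A spectral gap for the limit problem and Picone's identity show that the resulting map, corrected by at most three multipliers, preserves a convex set. The multipliers are then removed by Pohozaev identities, which select the period and the radii of $\Sigma$.

Several ingredients come from earlier work. Using the number of peaks as a large parameter goes back to Wei and Yan \cite{WY}, and peaks along tori appear in \cite{DMPP}. Solutions that are periodic in some variables and decay in the others were introduced by Dancer \cite{Da}. The separation property of the logarithmic equation is due to Bia\l ynicki-Birula and Mycielski \cite{BM}. For the passage from powers to logarithms, see \cite{BP,WZ}.

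\medskip

The paper is organized as follows. Section 2 treats the limit problem. In Section 3 we set up the approximate problem, and in Section 4 we prove the estimates for its solutions. Theorem \ref{main} is proved in Section 5.

\medskip

\noindent{\bfseries Notations.} The exponent $p$ is fixed and $\bar p:=\min\{p,2\}$. From now on, $C$ denotes positive constants depending only on $p$. We write $a\sim b$ if $a/b$ is bounded above and below by positive constants. For vectors $X,Y$ we set
\[
B(X,Y):=|X|^p-|Y|^p-p|Y|^{p-2}Y\cdot(X-Y),
\]
and recall that $B(X,Y)\sim(|X|+|Y|)^{p-2}|X-Y|^2$, with constants depending only on $p$. We will use
\[
\frac1p-\frac1q=\frac1M,\qquad q-p=\frac{p^2}{M-p},\qquad N-M=\frac{M\al}q=\frac{p\al}{q-p}.
\]

\section{Non-degeneracy of the limit problem}

For $0\le c<\frac12$, let $G(v):=v+\frac12-ce^{2v}$, and let $v_-\in[-\frac12,0)$ be the smallest zero of $G$. Let $v$ solve
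\[
v''=\tfrac12-ce^{2v},\qquad v(0)=v_-,\quad v'(0)=0.
\]
Then $v'^2=G(v)$ and $v''=v'^2-v$. Hence $\phi:=e^{-v}$ solves $-\phi''=\phi\log\phi$. If $c>0$, then $v$ is even and periodic, with least period $L=L(c)$, and it increases on $[0,L/2]$ from $v_-$ to the second zero $v_+$ of $G$. If $c=0$, then $v=\frac{y^2}4-\frac12$ and we put $L=\infty$. Both $v$ and $L\in(0,\infty]$ depend continuously on $c$. Set
\[
c_0:=\tfrac12e^{-1/16},\qquad \kappa(c):=4\int_0^{L/2}\phi'^2\md y\Big/\int_0^{L/2}\phi^2\md y .
\]

\begin{lem}\label{ode}
There is $\nu\in(1,2]$ such that the following hold for $c\in[0,c_0]$.\\
(i) For $0\le y<L/2$, we have $0\le v'\le y/2$, $v\ge y^2/C-C$ and $\int_y^{L/2}\phi^2\le C\phi(y)^2$.\\
(ii) The function $\kappa$ is continuous, $\kappa(0)=1$ and $\kappa(c_0)\le\frac18$.\\
(iii) The first nonzero Neumann eigenvalue $\nu(c)$ of $\mathcal L:=-\partial_y^2+2v'\partial_y$ in $L^2((0,L/2),\phi^2\md y)$ is at least $\nu$.
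\end{lem}

\begin{proof}
(i) The first bound follows from $v''\le\frac12$. The other two are clear if $c=0$, or if $c$ stays away from $0$. Let $c>0$ be small, so that $v_+$ is large. If $1\le v\le v_+-1$ and $s:=v_+-v$, then
\[
ce^{2v}=(v_++\tfrac12)e^{-2s}\le(v+\tfrac12)(1+s)e^{-2s}\le\tfrac12(v+\tfrac12).
\]
Hence $v'\ge\sqrt{v/2}$ in this range. For $v\ge v_+-1$, concavity gives $G(v)\ge\frac12(v_+-v)$. Thus the part of $[0,L/2]$ where $v\geq v_+-1$ has bounded length. So does the part where $v\le1$, by continuity at $c=0$. Since $v$ is increasing, both bounds follow.

(ii) Continuity follows from (i) and dominated convergence, and $\kappa(0)=1$ is a Gaussian integral. Also $\kappa(c)\le4\max G=2\log\frac1{2c}$.

(iii) We have $\nu(0)=2$. For $c>0$, the derivative $g$ of the eigenfunction can be taken positive in $(0,L/2)$. It vanishes at the endpoints and solves $(\mathcal L+2v'')g=\nu(c)g$. Using $v'''=(2v''-1)v'$, we find, for any function $\Theta=\Theta(v)$,
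\[
(\mathcal L+2v'')(v'\Theta)=v'\big[(1+2v'')\Theta-3v''\Theta'+v'^2(2\Theta'-\Theta'')\big].
\]
We integrate this identity against $g\phi^2$. For $\Theta=e^{2v/3}$ the bracket equals $(1+\frac89v'^2)\Theta$, so $\nu(c)>1$.

For $\Theta=1+e^v$ the bracket equals $\Theta+2v''+ve^v$. Let $c\le\frac1{100}$. If $v\le1$, then $2v''+ve^v\ge1-\frac{e^2}{50}-\frac1e\ge\frac18\Theta$. If $v\ge1$, then $v''\ge-v$, so $2v''+ve^v\ge e^v-2\ge\frac18\Theta$. Thus $\nu(c)\ge\frac98$ for $c\le\frac1{100}$. Since $\nu(c)$ is continuous on $[\frac1{100},c_0]$, the proof is complete.
\end{proof}

For $d\in\{3,4\}$, let
\[
\Omega:=\R^d\times(-\tfrac L2,\tfrac L2)^2,\qquad Q_T:=\{\xi\in\Omega:|\xi|_\infty<T\}.
\]
We write $\xi=(\xi_*,\xi_0,\xi_1,\xi_2,\vartheta_1,\vartheta_2)$, omitting $\xi_0$ when $d=3$. A function on $\Omega$ is \emph{symmetric} if it is even in $\vartheta_1$ and in $\vartheta_2$, and invariant under $(\xi_1,\vartheta_1)\leftrightarrow(\xi_2,\vartheta_2)$. Define
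\[
W:=\mathrm{const}\cdot e^{-(\xi_*^2+\xi_0^2+\xi_1^2+\xi_2^2)/4}\phi(\vartheta_1)\phi(\vartheta_2),\qquad w:=-\log W,\qquad \mathrm d\mu:=W^2\md\xi,
\]
with the constant chosen so that $\mu(\Omega)=1$. Then $-\Delta W+wW=E_cW$ with Neumann conditions, for a constant $E_c$ which is continuous in $c$. Moreover,
\begin{equation}\label{w}
|\xi|^2/C-C\le w\le C(1+|\xi|^2),\qquad|\nabla w|\le|\xi|/2 .
\end{equation}

Let $\cE$ be the span of $1,\xi_*,\xi_0,\xi_1+\xi_2$, and let $\Pi$ be the orthogonal projection onto $\cE$ in $L^2(\mu)$. The operator $-\Delta+2\nabla w\cdot\nabla$ is a sum of Ornstein--Uhlenbeck operators, with spectrum $\{0,1,2,\dots\}$, and of two copies of $\mathcal L$. Hence, for symmetric $f$,
\begin{equation}\label{gap}
\int|\nabla f|^2\md\mu\ge\Big\|\Pi f-\int f\md\mu\Big\|_{L^2(\mu)}^2+\nu\|f-\Pi f\|^2_{L^2(\mu)} .
\end{equation}
We also have, for all $T\ge1$ and all $f$,
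\begin{equation}\label{poin}
\inf_{s\in\R}\int_{Q_T}|f-s|^{\bar p}\md\mu\le C\int_{Q_T}|\nabla f|^{\bar p}\md\mu .
\end{equation}
In one variable, this follows with $s=f(0)$ from the tail bound in Lemma \ref{ode}(i), integration by parts and H\"older's inequality. The inequality then passes to products.

Finally, put
\[
\cH_\delta:=\{h\text{ symmetric}:\ \Pi h=0,\ \|h\|_{L^2(\mu)}\le\delta\}.
\]
We will often consider sequences $c_n\to c\in[0,c_0]$. If $c>0$, we identify the domains by a linear change of $\vartheta$. If $c=0$, they exhaust $\R^{d+2}$, and we extend functions by zero. With this convention, $W$ and the finite dimensional space $W\cE$ are continuous in $L^2$. Consequently, the set $W^2\cH_\delta$ is continuous in $c$ for the Hausdorff distance of $L^1$.

\begin{lem}\label{pert}
For every $C_1>0$ there is $\delta_0>0$ with the following property. If $c\in[0,c_0]$, $0\le\delta\le\delta_0$, $h\in\cH_\delta$ and $w+h\ge|\xi|^2/C_1-C_1$, then
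\[
\int_\Omega|\nabla\psi|^2+(w+h)\psi^2\ge E_c-\delta^2
\]
for all symmetric $\psi\in H^1(\Omega)$ with $\int\psi^2=1$.
\end{lem}

\begin{proof}
Let $\cQ_h(\zeta):=\int|\nabla\zeta|^2+(w+h-E_c)\zeta^2$. For symmetric $\zeta\perp W$, let $\zeta^\perp$ be the component of $\zeta$ orthogonal to $W\cE$ in $L^2(\Omega)$. Since $\cQ_0(Wf)=\int|\nabla f|^2\md\mu$, \eqref{gap} gives
\begin{equation}\label{Q0}
\cQ_0(\zeta)\ge\|\zeta\|_2^2+(\nu-1)\|\zeta^\perp\|_2^2 .
\end{equation}

We claim that $\cQ_h(\zeta)\ge\|\zeta^\perp\|_2^2$ if $\delta_0$ is small. Otherwise there are $c_n\to c$, $h_n\to0$ a.e., and $\zeta_n\perp W_n$ with $\|\zeta_n\|_2=1$ and $\cQ_{h_n}(\zeta_n)<\|\zeta_n^\perp\|_2^2\le1$. The lower bound on $w+h$ shows that a subsequence converges weakly in $H^1_{loc}$ and strongly in $L^2$ to some $\zeta$. By Fatou's lemma, $\cQ_0(\zeta)\le\|\zeta^\perp\|_2^2$. This contradicts \eqref{Q0}.

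Now write $\psi=sW+\zeta$, with $|s|\le1$ and $\zeta\perp W$. Since $hW\perp W\cE$,
\[
\cQ_h(\psi)=2s\int hW\zeta^\perp+\cQ_h(\zeta)\ge-2\delta\|\zeta^\perp\|_2+\|\zeta^\perp\|_2^2\ge-\delta^2.\qedhere
\]
\end{proof}

\section{The approximate problem}

\subsection{Symmetry and scaling}
We distinguish two cases.

\smallskip
\textbf{Case A:} $N-M\le\frac32$. We put $l:=0$ and $d:=3$. All objects with index $0$ below are to be omitted.

\textbf{Case B:} $N-M>\frac32$. We put $l:=N-M-\beta+1$, an integer at least $2$, and $d:=4$.
\smallskip

In both cases, let $m:=N-l-4$, so that
\begin{equation}\label{Mm}
M-m=d+1-\beta\in(0,5).
\end{equation}
Write $x=(x_*,x_0,x_1)\in\R^m\times\R^l\times\mathbb C^2$, and
\[
r=|x_*|,\qquad\rho_0=|x_0|,\qquad x_1=(\rho_1e^{i\theta_1},\rho_2e^{i\theta_2}).
\]
The three blocks have dimensions $n_*=m$, $n_0=l$ and $n_1=4$. A function is called \emph{invariant} if it is invariant under $O(m)\times O(l)$, under $\theta_i\mapsto-\theta_i$ and $\theta_i\mapsto\theta_i+\frac{2\pi}k$ for $i=1,2$, and under the exchange of the two components of $x_1$. Set
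\[
a:=\frac{m-p}p,\qquad\var:=(m-p)^{-1/2},\qquad\gamma:=\frac2a=2p\var^2,\qquad\varrho:=\var^{-1/2},\qquad Q:=Q_\varrho .
\]
Hardy's inequality in the variable $x_*$ reads $a^p\int r^{-p}|u|^p\le\int|\nabla u|^p$.

The construction has two parameters, $c\in[c_1,c_0]$ and $t\in[\frac14,2]$; the second is used only in Case B. The number $c_1\in(0,c_0)$ will be chosen in Section 5. Define
\[
R_1:=\frac{k\var L(c)}{2\pi},\qquad R_0:=R_1\sqrt{\frac{2(l-1)}t},\qquad R:=(R_0^2+2R_1^2)^{1/2},
\]
and let $\Sigma:=\{r=0,\ \rho_0=R_0,\ \rho_1=\rho_2=R_1\}$.

\smallskip

\emph{Conventions.} We assume that $M$ is large, that is, $\var$ is small in terms of $p$. Constants $C_N$ may depend on $p,N,\al,c_1$, but not on $k,c,t$. Thus $k/C_N\le R_1\le R\le C_Nk$. We always take $k\ge k_0(p,N,\al,c_1)$, so large that the finitely many errors of the form $C_Nk^{-s}$ or $C_N/\log k$ met below are at most $\var$. The symbol $o(1)$ then denotes quantities which tend to $0$ as $\var\to0$, uniformly in all the other data.

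\smallskip

On the cell $\{|\theta_1|,|\theta_2|<\pi/k\}$ we use the variables
\[
\xi_*=\frac{\log r}{\var\sqrt{p-1}},\qquad\xi_0=\frac{\rho_0-R_0}\var,\qquad\xi_i=\frac{\rho_i-R_1}\var,\qquad\vartheta_i=\frac{R_1\theta_i}\var\quad(i=1,2).
\]
Invariant functions become symmetric functions on the part of $\Omega$ where all $\rho_i>0$. We identify a symmetric subset of $\Omega$ with the corresponding invariant subset of $\R^N$. For invariant $F$,
\[
\int_{\R^N}F\,r^{-m}\md x=\cN\int FJ\md\xi,\qquad J:=\frac{\rho_1\rho_2}{R_1^2}\Big(\frac{\rho_0}{R_0}\Big)^{l-1}.
\]
Here $\cN=k^2|S^{m-1}|\sqrt{p-1}\,\var^5$ in Case A, and there is an additional factor $\var|S^{l-1}|R_0^{l-1}$ in Case B. Note that $J=1+o(1)$ on $Q_{2\varrho}$.

To an invariant function $u>0$ we associate
\[
\psi:=(r^au)^{p/2},\qquad\text{so that}\quad r^{-p}u^p=r^{-m}\psi^2 .
\]
Let $\be:=\nabla r$. In the orthonormal frame of the coordinates,
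\[
\nabla\log u=-\frac ar\big(\be-2\var\mathsf S\nabla_\xi\log\psi\big),\qquad
\mathsf S:=\operatorname{diag}\Big(\frac1{\sqrt{p-1}},r,r,r,\frac{rR_1}{\rho_1},\frac{rR_1}{\rho_2}\Big).
\]
Gradients of $\psi$, $W$ and similar functions are from now on taken in $\xi$. Define
\[
\cB(X,Y):=\gamma^{-1}B(\be-2\var\mathsf SX,\ \be-2\var\mathsf SY).
\]
The Hessian of $|\cdot|^p$ at $\be$ is $p(I+(p-2)\be\otimes\be)$, and $\var\varrho\to0$. Therefore, on $Q_{2\varrho}$,
\begin{equation}\label{B}
\begin{aligned}
\cB(X,Y)&=(1+o(1))|X-Y|^2&&\text{if }|X|,|Y|\le C\varrho,\\
\cB(X,Y)&\ge C^{-1}\min\{|X-Y|^2,|X-Y|^{\bar p}\}&&\text{if }\min\{|X|,|Y|\}\le C\varrho .
\end{aligned}
\end{equation}
For $u\in D^{1,p}$ we have $\int r^{1-m}\partial_r(\psi^2)\md x=0$, by density and Hardy's inequality. Hence
\begin{equation}\label{energy}
\int_{\R^N}|\nabla u|^p=a^p\cN\Big(\int\psi^2J+\gamma\cD(\psi)\Big),\qquad\cD(\psi):=\int\cB(\nabla\log\psi,0)\,\psi^2J .
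\end{equation}

\subsection{A global barrier}
Fix a smooth concave function $\Upsilon$ with $\Upsilon(s)=s$ for $s\le\frac12$ and $\Upsilon(s)=1$ for $s\ge\frac32$. Put $\omega:=k\Upsilon(\hat\omega/k)$, where
\[
\hat\omega:=(\rho_0-R_0)^2+\sum_{i=1}^2\Big[(\rho_i-R_1)^2+\frac{4R_1^2}{k^2}\sin^2\frac{k\theta_i}2\Big].
\]
Where $\omega$ is not constant, $\rho_0/R_0$, $\rho_1/R_1$ and $\rho_2/R_1$ are within $C_Nk^{-1/2}$ of $1$. Thus $\omega$ is a smooth function of $(x_0,x_1)$, and
\[
|\nabla\omega|^2\le C\omega,\qquad\|D^2\omega\|_{\rm op}+|\Delta\omega|\le C .
\]
Define
\[
\Gamma:=\log\frac{1+r^2+\omega}{2r}\ge\log\cosh(\log r)\ge0 .
\]
Then
\begin{equation}\label{Gamma}
\Gamma\ge C^{-1}\min\{1,\var^2|\xi|^2\}\ \text{ everywhere},\qquad\Gamma\le C\var^2|\xi|^2\ \text{ on }Q_{2\varrho}.
\end{equation}
We will also use the set
\[
\mathcal Z:=\{\Gamma\le\tfrac14\log k\}.
\]
On $\mathcal Z$ we have $r\le2k^{1/4}$ and $\omega\le k^{1/2}$, so $\mathcal Z$ lies within distance $Ck^{1/4}$ of $\Sigma$.

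For small $\la>0$, let
\[
\bar u:=r^{-a}e^{-\la a\Gamma},\qquad\Xi:=\frac{\la\Gamma}{2\var^2},\qquad\la':=\frac{p\la}2 .
\]
The function associated with $\bar u$ is $e^{-\Xi}$, and $\gamma\Xi/2=\la'\Gamma$.

\begin{lem}\label{barrier}
In $\{r>0\}$ we have $-\Delta_p\bar u=V^\sharp\bar u^{p-1}$, where
\[
1-C\la^2\min\{1,\Gamma\}-C\var^2\le a^{-p}r^pV^\sharp\le C,
\]
with $C$ independent of the small number $\la$.
\end{lem}

\begin{proof}
Let $D$ denote differentiation in the variables $(r,x_0,x_1)$, and let $\Phi:=1+r^2+\omega$. From $(r^2-1-\omega)^2+4r^2\omega=\Phi^2-4r^2$ we get
\[
|rD\Gamma|^2\le C(1-e^{-2\Gamma})\le C\min\{1,\Gamma\}.
\]
The operator norm and the trace of $r^2D^2\Gamma$ are at most $C$ in absolute value. Write $\nabla\log\bar u=-\frac arY$, with $Y=\be+\la rD\Gamma$. Since $m-p=pa$,
\begin{align*}
V^\sharp&=a^{p-1}\operatorname{div}\big(r^{1-p}|Y|^{p-2}Y\big)-(p-1)a^pr^{-p}|Y|^p\\
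&=a^pr^{-p}\Big[1-B(\be,Y)+\frac ra\operatorname{tr}D\big(|Y|^{p-2}Y\big)\Big].
\end{align*}
Here $0\le B(\be,Y)\le C\la^2\min\{1,\Gamma\}$, and the last term is $O(1/a)=O(\var^2)$.
\end{proof}

We now fix $\la=\la(p)$ so small that $\la'\le1$, that $C\la^2\le\la'/4$ in Lemma \ref{barrier}, and that
\begin{equation}\label{A0}
w\ge\Xi-A_0\quad\text{on }Q
\end{equation}
for some $A_0=A_0(p)\ge0$. This is possible by \eqref{w} and \eqref{Gamma}. Put $A:=A_0+2$.

\subsection{The admissible potentials}
Let $\varsigma:=(q-p)/p$ and
\[
\bar V:=\begin{cases}a^pr^{-p}e^{\gamma(A-\Xi/2)},&|x|\le4R,\\[2pt] k^{-\la'/4}|x|^{-p}(R/|x|)^\varsigma,&|x|>4R.\end{cases}
\]
For an invariant potential $V$, define $H$ and $\mathsf d(V)$ by
\[
V=a^pr^{-p}(1-\gamma H),\qquad\mathsf d(V):=\inf_{h\in\cH_\delta}\int_Q|H-w-h|\md\mu .
\]
For $\delta,\delta'\in(0,1]$, to be chosen in Proposition \ref{inv}, we introduce the convex set
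\[
\cK:=\{V\text{ invariant}:\ 0\le V\le\bar V,\ \mathsf d(V)\le\delta'\}.
\]
Let $V^\circ:=a^pr^{-p}(1-\gamma w)$ on $Q$ and $V^\circ:=0$ elsewhere. By \eqref{w} and \eqref{A0}, $V^\circ\in\cK$, and $\mathsf d(V^\circ)=0$. Every $V\in\cK$ satisfies
\begin{equation}\label{Vup}
V\le a^pr^{-p}e^{\gamma A}\big(1-\tfrac{\la'}2\min\{1,\Gamma\}\big),
\end{equation}
and therefore, for some $C_1=C_1(p)$,
\begin{equation}\label{H}
C_1^{-1}\min\{|\xi|^2,\var^{-2}\}-C_1\le H\le\gamma^{-1}.
\end{equation}
We let $\delta_0$ be the number given by Lemma \ref{pert} for this $C_1$.

Let $V\in\cK$; note that $V\not\equiv0$. Since $r^p\bar V\to0$ as $r\to0$ and as $|x|\to\infty$, Hardy's inequality shows that $D^{1,p}(\R^N)$ embeds compactly in $L^p(\bar V\md x)$. So $\Lambda:=\inf\int|\nabla u|^p/\int V|u|^p$ is attained at a positive solution of
\begin{equation}\label{eig}
-\Delta_pu=\Lambda Vu^{p-1}\quad\text{in }\R^N .
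\end{equation}
This solution is $C^1$ in $\{r>0\}$ by \cite{To}. It is unique up to a factor, by the convexity of the energy in $u^p$ (see \cite{AH,DS}), and hence it is invariant. We normalize it and define $E$ by
\[
\int\psi^2J=1,\qquad\Lambda=1+\gamma E .
\]

Let $f:=\log(W/\psi)$, and let $b+b_*\xi_*+b_0\xi_0+b_1(\xi_1+\xi_2)$ be the orthogonal projection of $f$ onto $\cE$ in $L^2(Q,\mu)$. Fix a smooth odd function $\chi$ with $0\le\chi'\le1$, $\chi(s)=s$ on $[0,\varrho]$, and $\chi$ constant on $[2\varrho,\infty)$. Put
\[
\chi_*:=\chi(\xi_*),\qquad\chi_0:=\chi(\xi_0),\qquad\chi_1:=\chi(\xi_1)+\chi(\xi_2),\qquad\cT:=b+\sum_{j\in\{*,0,1\}}b_j\chi_j .
\]
The function $\cT$ is smooth and bounded on $\R^N$. We define the new potential
\begin{equation}\label{new}
\widetilde V:=a^pR^{-\al}|x|^\al u^{q-p}e^{\gamma\cT}.
\end{equation}
If $\widetilde V=V$ and all $b_j=0$, then a multiple of $u$ solves \eqref{eq}. The multipliers $b_j$ will be controlled through
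\begin{equation}\label{P}
\cP_j:=\tau_j-n_j+(N-M)\sigma_j,\qquad
\tau_j:=M\,\frac{\int|\nabla u|^{p-2}|\nabla_{x_j}u|^2}{\int|\nabla u|^p},\qquad
\sigma_j:=\Big\langle\frac{|x_j|^2}{|x|^2}\Big\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the average with respect to $Vu^p\md x$. Note that $\sum_j\tau_j=M$ and $\sum_j\cP_j=0$.

\section{Estimates of approximate solutions}

Throughout this section, $V\in\cK$ and $u,\psi,f,E$ are as above. We first derive the basic integral estimates from Picone's identity.

\begin{prop}\label{int}
We have
\begin{gather}
|E|+\cD(\psi)+\int\big(|H|+\min\{|\xi|^2,\var^{-2}\}\big)\psi^2J\le C,\label{bounds}\\
\int_Q\cB(\nabla\log W,\nabla\log\psi)\md\mu\le E_c-E+\delta'+o(1).\label{picone}
\end{gather}
Consequently, there is $T_0=T_0(p)$ such that
\begin{equation}\label{mass}
\int_{Q_{T_0}}\psi^2J\ge\frac12,\qquad\int_{Q_{T_0}}(1-\gamma H)\psi^2J\ge\frac14 .
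\end{equation}
\end{prop}

\begin{proof}
Let $\zeta$ be a function of $|\xi|_\infty$ with $\zeta=1$ on $Q$, $\zeta=0$ outside $Q_{2\varrho}$, $0\le\zeta\le1$ and $|\nabla\zeta|\le1$. Let $U:=\zeta r^{-a}W^{2/p}$, and let $\psi_U=\zeta^{p/2}W$ be the associated function. Testing \eqref{eig} with $U^p/u^{p-1}$ gives Picone's identity
\[
\int U^pB(\nabla\log U,\nabla\log u)=\int|\nabla U|^p-\Lambda\int VU^p .
\]
Dividing by $\gamma a^p\cN$ and using \eqref{energy}, we obtain
\[
0\le\int_Q\cB(\nabla\log W,\nabla\log\psi)J\md\mu\le\cD(\psi_U)+\Lambda\int H\psi_U^2J-E\int\psi_U^2J .
\]
On $Q_{2\varrho}\setminus Q$, the three integrands on the right are at most $C\gamma^{-1}W^2$ in absolute value, and $\gamma^{-1}\mu(\Omega\setminus Q)=o(1)$. Functions in $\cH_\delta$ have mean zero. Hence \eqref{B} and $\mathsf d(V)\le\delta'$ give
\[
\cD(\psi_U)=\int|\nabla W|^2+o(1),\qquad\Big|\int H\psi_U^2J-\int w\md\mu\Big|\le\delta'+o(1),\qquad\int\psi_U^2J=1+o(1).
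\]
Since $\Lambda=1+\gamma E$, it follows that $E\le C$.

Testing \eqref{eig} with $u$ gives $1+\gamma\cD(\psi)=\Lambda(1-\gamma\int H\psi^2J)$, that is,
\begin{equation}\label{E}
E=\cD(\psi)+\Lambda\int H\psi^2J .
\end{equation}
Together with \eqref{H}, this proves \eqref{bounds}, and hence \eqref{mass}. In particular $\Lambda=1+O(\var^2)$. Now \eqref{picone} follows, because $\int|\nabla W|^2+\int w\md\mu=E_c$.
\end{proof}

Pointwise bounds will follow from a comparison inequality in the spirit of \cite{DS}.

\begin{lem}\label{comp}
Let $z>0$ be a $C^1$ solution of $-\Delta_pz=V_zz^{p-1}$ in $\{r>0\}$, and assume that $r|\nabla\log z|$ and $r^pV_z$ are bounded. Then, for $s>0$,
\[
\int_{\{u^p>sz^p\}}u^pB(\nabla\log u,\nabla\log z)\le\int(\Lambda V-V_z)(u^p-sz^p)_+ .
\]
The same holds in an exterior domain $\{|x|>\rho\}$, if $u^p<sz^p$ near its boundary.
\end{lem}

\begin{proof}
Put $\Theta:=(u^p-sz^p)_+$. Then $\Theta\le u^p$ and $|\nabla\Theta|\le\mathrm{const}\cdot u^{p-1}(|\nabla u|+u/r)$. By Hardy's inequality, we may test \eqref{eig} with $\Theta/u^{p-1}$. We may also test the equation of $z$ with $\Theta/z^{p-1}$, since the errors from cutting off near $r=0$ and near infinity are bounded by tails of $\int u^pr^{-p}$. After subtracting, the integrand on the left is
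\[
u^pB(\nabla\log u,\nabla\log z)+sz^pB(\nabla\log z,\nabla\log u)\quad\text{on }\{\Theta>0\}.
\]
Both terms are nonnegative, and we drop the second.
\end{proof}

\begin{prop}\label{sup}
Let $F:=(u/\bar u)^p=\psi^2e^{2\Xi}$ and $g:=(N-p+1)/p$.\\
(i) We have $F\le C$. Moreover, there are $T,\eta>0$, depending only on $p$, such that
\[
\int_{Q_T}(F-e^{2A_0})_+\md\xi\le\eta\quad\Longrightarrow\quad F\le e^{2A_0+2}\ \text{ in }\R^N .
\]
(ii) The function $u$ is bounded, and $u\le C_Nk^{-a-\la a/2}(R/|x|)^g$ for $|x|\ge4R$.
\end{prop}

\begin{proof}
(i) By Lemma \ref{barrier}, \eqref{Gamma}, \eqref{Vup} and $\Lambda=1+O(\var^2)$,
\[
\Lambda V-V^\sharp\le\gamma a^pr^{-p}\big(C-C^{-1}\min\{|\xi|^2,\var^{-2}\}\big).
\]
This is negative outside $Q_T$ for some $T=T(p)$. Lemma \ref{comp} with $z=\bar u$ therefore shows that $\sup_{\R^N}F=\sup_{Q_T}F$. On $Q_T$, we have $\Xi+|\nabla\Xi|\le C$. So the same lemma and \eqref{B} give
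\[
\int_{Q_T\cap\{F>s\}}|\nabla F|\le C\int_{Q_T\cap\{F>s\}}F\qquad\text{for all }s>0 .
\]

We now use De Giorgi's argument. Let $n:=d+2$, $y(s):=\int_{Q_T}(F-s)_+$ and $\mathsf m(s):=|Q_T\cap\{F>s\}|=-y'(s)$. The sides of the box $Q_T$ are bounded above and below, so the Sobolev inequality in $W^{1,1}(Q_T)$ yields
\[
y\le C\mathsf m^{1/n}(y+s\,\mathsf m).
\]
If $\mathsf m(s_1)$ is smaller than a constant depending only on $p$, then $y\le Cs(-y')^{1+1/n}$ for $s\ge s_1$. Integrating, we find that $y(s_2)=0$, where
\[
s_2^{1/(n+1)}=s_1^{1/(n+1)}+Cy(s_1)^{1/(n+1)}.
\]
Since $\int_{Q_T}F\le C$, taking $s_1$ large gives $F\le C$. Taking $s_1=2e^{2A_0}$ and $\eta$ small gives the second assertion.

(ii) Suppose that a potential is bounded by a constant times $r^{-p+\la'}$ in a ball. By Hardy's inequality, it then satisfies
\[
\int V|\varphi|^p\le\mathrm{const}\cdot\Big(s^{\la'}\int|\nabla\varphi|^p+s^{\la'-p}\int|\varphi|^p\Big)\qquad(0<s<1)
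\]
for $\varphi$ supported in the ball. Under this condition, Moser's iteration bounds the supremum of a nonnegative solution on a smaller ball by a constant times its $L^p$ norm on the whole ball; see \cite{Tr}. Since $e^{-\Gamma}\le2r$, this shows that $u$ is locally bounded.

On the shell $\{3R<|x|<5R\}$, either $\omega=k$ or $r\ge R$. Thus $e^{-\Gamma}\le4r/(r^2+k)$ there, and
\[
V\le C_Nr^{-p}(r/R)^{\la'},\qquad u\le C_Nr^{-a}k^{-\la a/2}.
\]
We rescale by $R$ and apply the local bound. As $pa<m$, we obtain $u\le C_NR^{-a}k^{-\la a/2}$ on $\{|x|=4R\}$. Finally, $z=|x|^{-g}$ has
\[
V_z=g^{p-1}\frac{N-2p+1}p|x|^{-p}>\Lambda V\qquad\text{for }|x|>4R,
\]
and Lemma \ref{comp} completes the proof.
\end{proof}

Next we pass to the limit $M\to\infty$.

\begin{lem}\label{lim}
Consider any sequence of data and of potentials $V_n\in\cK$, with $\var_n\to0$, with $d$ fixed, and with $(c_n,\delta_n,\delta_n',E_n)\to(c,\delta,\delta',E)$. Along a subsequence, the following hold.\\
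(i) There is a symmetric $f$ such that $f_n\to f$ a.e.\ and $1_Qf_nW_n^2\to fW^2$ in $L^1$. The coefficients of $\cT_n$ converge to those of $\Pi f$, and
\begin{equation}\label{limgrad}
\int|\nabla f|^2\md\mu\le E_c-E+\delta' .
\end{equation}
(ii) If $\delta'=0$ and $\delta\le\delta_0$, then $E\ge E_c-\delta^2$.\\
(iii) If $\delta=\delta'=0$, then $f=0$, $\tau_{1,n}\to2+2\kappa(c)$ and, in Case B, $\tau_{0,n}\to1$.
\end{lem}

\begin{proof}
(i) By \eqref{picone} and \eqref{B}, $\nabla f_n$ is bounded in $L^{\bar p}(Q,\mu_n)$. By \eqref{poin}, so is $f_n-s_n$ for suitable constants $s_n$, and a subsequence of $f_n-s_n$ converges a.e. The $s_n$ are bounded, because $\psi_n\le C$ and \eqref{mass} holds. Since $\bar p>1$, the convergence statements follow by uniform integrability. The truncations $\nabla f_n1_{\{|\nabla f_n|\le\varrho_n\}}$ have the same weak limit as $\nabla f_n$ in $L^1_{loc}$. So \eqref{limgrad} follows from \eqref{picone} and the first line of \eqref{B}.

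(ii) We have $\psi_n\to\psi:=We^{-f}$ boundedly a.e., and $\int\psi^2=1$ by \eqref{bounds}. Truncating $\nabla\log\psi_n$ as above, we get
\begin{equation}\label{lsc1}
\liminf\cD(\psi_n)\ge\int|\nabla\psi|^2 .
\end{equation}
Choose $h_n\in\cH_{\delta_n}$ with $\int_Q|H_n-w_n-h_n|\md\mu_n\to0$. We may assume that $h_nW_n\rightharpoonup hW$ in $L^2$, with $h\in\cH_\delta$. Then $H_n\rightharpoonup w+h$ in $L^1(Q_T)$, and $\int_{Q_T}H_n\psi_n^2J\to\int_{Q_T}(w+h)\psi^2$, for each $T$. By \eqref{H}, $w+h\ge|\xi|^2/C_1-C_1$, and $H_n\ge0$ outside a fixed box. Hence
\begin{equation}\label{lsc2}
\liminf\int H_n\psi_n^2J\ge\int(w+h)\psi^2 .
\end{equation}
Now (ii) follows from \eqref{E} and Lemma \ref{pert}.

(iii) By (ii) and \eqref{limgrad}, $E=E_c$ and $f$ is constant. Since $\int\psi^2=1$, we get $f=0$. By \eqref{picone} and \eqref{B}, $\nabla\log\psi_n\to\nabla\log W$ locally in measure. Also, \eqref{E}, \eqref{lsc1} and \eqref{lsc2} force $\cD(\psi_n)\to\int|\nabla W|^2$. Therefore the nonnegative integrands of $\cD(\psi_n)$ converge to $|\nabla W|^2$ in $L^1$.

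Let $Z:=2\var\mathsf S\nabla\log\psi$, and let $Z_j$ be its component in the block $j\in\{0,1\}$. Then
\[
\tau_j=\frac1{1+\gamma\cD(\psi)}\int M|\be-Z|^{p-2}|Z_j|^2\psi^2J .
\]
Since $|Z_j|\le\min\{|Z|,|\be-Z|\}$, we have $|\be-Z|^{p-2}|Z_j|^2\le CB(\be-Z,\be)$. So the integrand is at most $C$ times that of $\cD(\psi)$. As $M\var^2\to1$, it converges locally in measure to $4|\nabla_jW|^2$, where $\nabla_0=\partial_{\xi_0}$ and $\nabla_1$ is the gradient in $(\xi_1,\xi_2,\vartheta_1,\vartheta_2)$. By dominated convergence, $\tau_{j,n}\to4\int|\nabla_jW|^2$. Each Gaussian variable contributes $1$, and each periodic variable contributes $\kappa(c)$.
\end{proof}

We can now prove the main estimate. The inequality $\nu>1$ enters in Step 3.

\begin{prop}\label{inv}
There are $\delta,\delta',\var_0>0$, depending only on $p$, such that for $\var\le\var_0$, $k\ge k_0$, and all $c,t$ and $V\in\cK$, we have $\widetilde V\in\cK$, $|b|\le1$, and
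\begin{equation}\label{signs}
\big|\cP_*-(2-2\kappa(c)-\beta)\big|\le\frac1{10},\qquad
\Big|\cP_0-\frac{(l-1)(\beta-t)}{l-1+t}\Big|\le\frac1{10}.
\end{equation}
The second inequality concerns only Case B.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $\eta_0=\eta_0(p)\in(0,\frac1{100})$ be small. There is $\delta_1>0$ such that, if $\var,\delta,\delta'\le\delta_1$, then
\begin{equation}\label{close}
-\log\psi\ge\Xi-A_0-1,\qquad|b|+\sum_j|b_j|+|\tau_0-1|+|\tau_1-2-2\kappa(c)|\le\eta_0 .
\end{equation}
Indeed, along any sequence with $\var,\delta,\delta'\to0$, Lemma \ref{lim} applies with $f=0$. This gives the second inequality. The first then follows from \eqref{A0} and Proposition \ref{sup}(i).

Outside $\mathcal Z$ we have $V\le2a^pk^{-\la'/4}r^{-p}$, while $\int Vu^p\ge\frac14a^p\int r^{-p}u^p$ by \eqref{mass}. Since $\mathcal Z$ is within $Ck^{1/4}$ of $\Sigma$, we obtain
\[
\sigma_*\le C_Nk^{-\la'/4},\qquad\Big|\sigma_0-\frac{l-1}{l-1+t}\Big|\le C_Nk^{-\la'/4}.
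\]
Now $\tau_*=M-\tau_0-\tau_1$, and $N-M=l-1+\beta$ in Case B. So \eqref{signs} follows from \eqref{Mm}, \eqref{P} and \eqref{close}.

\smallskip

\textbf{Step 2.} We show that \eqref{close} implies $\widetilde V\le\bar V$. Put $\iota:=\frac{m-p}{M-p}=1-O(\var^2)$. Then $a(q-p)=p\iota$, and $\widetilde V=a^pr^{-p}e^{-\gamma\widetilde w}$ with
\begin{equation}\label{wt}
\widetilde w=-\iota\log\psi-\frac{\iota(M-m)}2\log r-\frac\al\gamma\log\frac{|x|}R-\cT .
\end{equation}
Let $|x|\le4R$. Each of the last three terms is at least $-\frac1{10}(1+\Xi)$, for the following reasons.
\begin{itemize}
\item We have $|\log r|\le C(\sqrt\Gamma+\Gamma)\le C\var(1+\Xi)$.
\item On $\mathcal Z$, $\frac\al\gamma|\log\frac{|x|}R|\le C_Nk^{-3/4}$. Off $\mathcal Z$, $\frac\al\gamma\log\frac{|x|}R\le C_N\Xi/\log k$.
\item By \eqref{Gamma}, $|\cT|\le C\eta_0(1+\min\{|\xi|,\varrho\})\le C\eta_0(1+\Xi)$.
\end{itemize}
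Hence $\widetilde w\ge\Xi/2-A$, which means that $\widetilde V\le\bar V$.

Let $|x|>4R$. Since $\al-g(q-p)=-p-\varsigma$, Proposition \ref{sup}(ii) gives
\[
\widetilde V\le C_Nk^{p(1-\iota)-\iota\la'}|x|^{-p}(R/|x|)^\varsigma\le C_Nk^{-\la'/4}\,\bar V\le\bar V .
\]

\smallskip

\textbf{Step 3.} Fix $\delta:=\min\{\delta_0,\delta_1\}$. By Lemma \ref{lim}(ii), we can fix $\delta'\le\min\{\delta_1,\frac{\nu-1}2\delta^2\}$ so that
\[
E\ge E_c-\tfrac{\nu+1}2\delta^2
\]
for all small $\var$ and all $V\in\cK$. We claim that $\mathsf d(\widetilde V)=o(1)$, which completes the proof.

Take any sequence with $\var_n\to0$, and apply Lemma \ref{lim}(i). By \eqref{limgrad}, $\int|\nabla f|^2\md\mu\le\nu\delta^2$. By \eqref{gap}, it follows that
\[
f-\Pi f\in\cH_\delta .
\]
On $Q$, formula \eqref{wt} reads $\widetilde w_n=\iota_n(w_n+f_n)-\cT_n+o(1)$. The function $H$ associated with $\widetilde V_n$ is $\widetilde H_n=\gamma^{-1}(1-e^{-\gamma\widetilde w_n})$, and $|\widetilde H_n|\le2|\widetilde w_n|$ because $\widetilde w_n\ge-A$. By dominated convergence,
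\[
1_Q(\widetilde H_n-w_n)W_n^2\to(f-\Pi f)W^2\quad\text{in }L^1 .
\]
Since $W^2\cH_\delta$ is continuous in $c$, we conclude that $\mathsf d(\widetilde V_n)\to0$.
\end{proof}

\section{The fixed point result: proof of Theorem \ref{main}}

By \eqref{Mm}, we can choose $M_0=M_0(p)$ so that $M\ge M_0$ implies $\var\le\var_0$. From now on, $N$ and $\al$ are fixed with $M\ge M_0$. We first relate $\cP_j$ to the multipliers.

\begin{lem}\label{poh}
If $V\in\cK$ and $\widetilde V=V$, then
\begin{equation}\label{mult}
\cP_j=-\frac{M\gamma}q\,b_j\,\langle x_j\cdot\nabla_{x_j}\chi_j\rangle,\qquad\langle x_j\cdot\nabla_{x_j}\chi_j\rangle>0\qquad(j=*,0,1).
\end{equation}
\end{lem}

\begin{proof}
The function $u$ is a bounded solution of
\[
-\Delta_pu=Ku^{q-1},\qquad K:=\Lambda a^pR^{-\al}|x|^\al e^{\gamma\cT},
\]
so $u\in C^1(\R^N)$ by \cite{To}. The Pucci--Serrin identity holds for $C^1$ weak solutions \cite{DMS}. It states that, for every $Y\in C^1_c(\R^N;\R^N)$,
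\begin{equation}\label{PS}
\int|\nabla u|^{p-2}DY[\nabla u,\nabla u]-\frac{\operatorname{div}Y}p|\nabla u|^p+\frac{\operatorname{div}Y+Y\cdot\nabla\log K}q\,Ku^q=0 .
\end{equation}
Since $\int Ku^q=\int|\nabla u|^p<\infty$, cutting off at infinity allows us to take for $Y$ the projection of $x$ onto the block $j$. Dividing by $\frac1M\int|\nabla u|^p$ and using $M\al/q=N-M$, we get the identity in \eqref{mult}. The average is positive because $\chi'\ge0$ everywhere, $\chi'=1$ on $Q$, and $V>0$ a.e.
\end{proof}

When $\beta$ is very small, \eqref{signs} does not determine the sign of $\cP_*$ for long periods. The next lemma does, and it allows us to treat all small $\al>0$.

\begin{lem}\label{end}
There is $c_1=c_1(p,N,\al)\in(0,c_0)$ such that, for all large $k$, if $c=c_1$, $V\in\cK$ and $\widetilde V=V$, then $\cP_*<0$.
\end{lem}

\begin{proof}
In Case B, we have $\beta>\frac12$. By \eqref{signs}, it suffices to choose $c_1$ with $\kappa(c_1)\ge\frac78$.

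Consider Case A. In this proof, $C'$ denotes constants depending only on $p,N,\al$. Let $\ell:=\var L(c_1)/8$, so that $\ell\to\infty$ as $c_1\to0$, and $\ell/R_1=\pi/(4k)$. Let $\bar x$ be the point with $r=0$, $\rho_1=\rho_2=R_1$ and $\theta_1=\theta_2=0$. For $k$ large, the ball $B_{2\ell}(\bar x)$ lies in one cell, and $1+r^2+\omega\ge|x-\bar x|^2/C$ in it.

By Proposition \ref{sup}(i), on the shell $\mathcal A:=\{\ell/4<|x-\bar x|<2\ell\}$ we have
\[
\int_{\mathcal A}r^{-p}u^p\le C'\int_{\mathcal A}(r/\ell^2)^{p\la a}r^{-m}\md x\le C'\ell^{4-p\la a}\le C'\ell^{-1}.
\]
Since $V+\ell^{-p}\le C'r^{-p}$ on $\mathcal A$, Caccioppoli's inequality gives
\[
\int_{\{\ell/2<|x-\bar x|<\ell\}}\big(|\nabla u|^p+Ku^q\big)\le C'\ell^{-1}.
\]
Let $\zeta$ be a cut-off function with $\zeta=1$ on $B_{\ell/2}(\bar x)$, $\zeta=0$ outside $B_\ell(\bar x)$ and $|\nabla\zeta|\le C/\ell$. Testing the equation with $\zeta u$, we get $\int\zeta|\nabla u|^p=\int\zeta Ku^q+O(\ell^{-1})$. Then \eqref{PS} with $Y=\zeta\,(x-\bar x)$ yields
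\begin{equation}\label{local}
\frac Mq\int(Y\cdot\nabla\log K)\,Ku^q=\beta\int\zeta Ku^q+O(\ell^{-1}).
\end{equation}
By \eqref{mass}, and since $\cN/k^2$ depends only on $p$ and $N$, we have $1/C'\le\int\zeta Ku^q\le C'$ for large $\ell$. We fix $c_1$ so small that the right side of \eqref{local} is at least $\beta/(2C')$.

On the other hand,
\[
Y\cdot\nabla\log K=\al\frac{Y\cdot x}{|x|^2}+\gamma b_1\,Y\cdot\nabla\chi_1+\gamma b_*\,\zeta\,r\partial_r\chi_* .
\]
The first term is at most $C'\ell/R_1\le C'/k$ in absolute value. For the second, note that $|\cP_1|\le C'$, and that $\langle x_1\cdot\nabla_{x_1}\chi_1\rangle\ge R_1/C'$ by \eqref{mass}. So \eqref{mult} gives $|b_1|\le C'/R_1$, and the second term is also at most $C'/k$ in absolute value. For large $k$, \eqref{local} therefore forces $b_*>0$. By \eqref{mult}, $\cP_*<0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} Fix $c_1$ as in Lemma \ref{end}, and let $k$ be large.

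\smallskip

\textbf{Step 1: the map.} Let $I:=[c_1,c_0]\times[\frac14,2]$ in Case B, and $I:=[c_1,c_0]$ in Case A. The set
\[
\mathcal C:=\{V\text{ invariant}:\ 0\le V\le2a^pr^{-p}\}
\]
is closed, bounded and convex in $L^1(\R^N,e^{-|x|}\md x)$. It contains $\cK$ for every $(c,t)\in I$. Given $((c,t),V)\in I\times\mathcal C$, put
\[
V^\flat:=\min\{V,\bar V\},\qquad\widehat V:=V^\circ+\frac{\delta'}{\max\{\delta',\mathsf d(V^\flat)\}}\,(V^\flat-V^\circ).
\]
Since $\mathsf d$ is convex and $\mathsf d(V^\circ)=0$, we have $\widehat V\in\cK$. Moreover, $\widehat V$ depends continuously on $((c,t),V)$, and $\widehat V=V$ if $V\in\cK$. Let $\widetilde V$ and $\cP_j$ be computed from $\widehat V$, and define
\[
\mathcal F((c,t),V):=\big(\operatorname{pr}_I(c-\cP_*,\ t+\cP_0),\ \widetilde V\big),
\]
where $\operatorname{pr}_I$ is the nearest point projection onto $I$. By Proposition \ref{inv}, $\mathcal F$ maps $I\times\mathcal C$ into itself.

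The image of $\mathcal F$ is precompact. Indeed, the eigenfunctions $u$ are bounded in $D^{1,p}$, and the coefficients of $\cT$ are bounded. So any sequence of potentials $\widetilde V$ has a subsequence converging a.e., hence in $\mathcal C$.

The map $\mathcal F$ is continuous. Along a convergent sequence of arguments, $\widehat V_n\to\widehat V$ locally in measure, and $r^p\widehat V_n$ is uniformly small near $r=0$ and near infinity. Hence $\int\widehat V_n|\varphi_n|^p\to\int\widehat V|\varphi|^p$ whenever $\varphi_n\rightharpoonup\varphi$ in $D^{1,p}$. Thus $\Lambda_n\to\Lambda$. By uniform convexity and the uniqueness of the eigenfunction, $u_n\to u$ strongly in $D^{1,p}$. By interior H\"older estimates, the convergence is also locally uniform in $\{r>0\}$, where $u>0$. So $\cT$, $\cP_j$ and $\widetilde V$ converge.

\smallskip

\textbf{Step 2: the multipliers vanish.} By Schauder's theorem, $\mathcal F$ has a fixed point $((c,t),V)$. Since $V=\widetilde V\in\cK$, we have $\widehat V=V$, and Lemmas \ref{poh} and \ref{end} apply.

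If $c=c_0$, then $\cP_*\ge\frac74-\frac32-\frac1{10}>0$ by \eqref{signs}. If $c=c_1$, then $\cP_*<0$ by Lemma \ref{end}. In both cases $\mathcal F$ would move $c$. So $c_1<c<c_0$ and $\cP_*=0$.

Similarly, in Case B, \eqref{signs} gives $\cP_0\ge\frac15-\frac1{10}>0$ if $t=\frac14$, and $\cP_0\le-\frac16+\frac1{10}<0$ if $t=2$. So $\frac14<t<2$ and $\cP_0=0$.

Since $\sum_j\cP_j=0$, we also have $\cP_1=0$. By \eqref{mult}, all $b_j$ vanish. Therefore
\[
u_k:=\big(\Lambda a^pe^{\gamma b}R^{-\al}\big)^{\frac1{q-p}}u
\]
is a bounded $C^1$ solution of \eqref{eq}.

\smallskip

\textbf{Step 3: properties of $u_k$.} The factor in front of $u$ is comparable to $k^{-(N-M)/p}$. By \eqref{energy} and \eqref{bounds},
\[
\int|\nabla u_k|^p\sim k^{-(N-M)}\cN .
\]
In Case A, $\cN\sim k^2$ and $N-M=\beta$. In Case B, $\cN\sim k^{l+1}$ and $N-M=l-1+\beta$. In both cases the energy is comparable to $k^{2-\beta}$. It tends to infinity, so $u_k$ is non-radial for large $k$.

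By \eqref{mass}, $u\ge1/C_N$ at some point of $Q_{T_0}$, where $|x|\sim k$. This gives the lower bound for $\sup|x|^{(N-p)/p}u_k$.

Finally, let $s:=\frac{N-p}{p-1}$ and $z:=|x|^{-s}-|x|^{-s-\varsigma/2}$. For large $|x|$, we have $-\Delta_pz=V_zz^{p-1}$ with $V_z\sim|x|^{-p-\varsigma/2}$, so $V_z>\Lambda V$. By Lemma \ref{comp}, $u_k=O(|x|^{-s})$. The matching lower bound holds for every positive $p$-superharmonic function in an exterior domain \cite{SZ}. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{AH} W. Allegretto and Y. X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. \textbf{32} (1998), 819--830.

\bibitem{BP} W. Beckner and M. Pearson, \emph{On sharp Sobolev embedding and the logarithmic Sobolev inequality}, Bull. London Math. Soc. \textbf{30} (1998), 80--84.

\bibitem{BM} I. Bia\l ynicki-Birula and J. Mycielski, \emph{Nonlinear wave mechanics}, Ann. Physics \textbf{100} (1976), 62--93.

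\bibitem{DDGL} W. Dai, L. Duan, C. Gui and Y. Li, \emph{Non-radial solutions for the critical quasi-linear H\'enon equation involving $p$-Laplacian in $\R^N$}, arXiv preprint, August 2025.

\bibitem{Da} E. N. Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{30} (2001), 535--563.

\bibitem{DMS} M. Degiovanni, A. Musesti and M. Squassina, \emph{On the regularity of solutions in the Pucci--Serrin identity}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 317--334.

\bibitem{DMPP} M. del Pino, M. Musso, F. Pacard and A. Pistoia, \emph{Torus action on $S^n$ and sign-changing solutions for conformally invariant equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 209--237.

\bibitem{DS} J. I. D\'iaz and J. E. Sa\'a, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 521--524.

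\bibitem{GGN} F. Gladiali, M. Grossi and S. L. N. Neves, \emph{Nonradial solutions for the H\'enon equation in $\R^N$}, Adv. Math. \textbf{249} (2013), 1--36.

\bibitem{JX} Jiang and Xiong, preprint, 2026; cited here from the account in \cite{Le}.

\bibitem{Le} P. Le, \emph{Nonradial entire solutions of the critical H\'enon equation for every $\al>2$}, arXiv:2611.02420.

\bibitem{Sc} B. Sciunzi, \emph{Classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$}, Adv. Math. \textbf{291} (2016), 12--23.

\bibitem{SZ} J. Serrin and H. Zou, \emph{Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. \textbf{189} (2002), 79--142.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

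\bibitem{Tr} N. S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. \textbf{20} (1967), 721--747.

\bibitem{Ve} J. V\'etois, \emph{A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations}, J. Differential Equations \textbf{260} (2016), 149--161.

\bibitem{WZ} Z.-Q. Wang and C. Zhang, \emph{Convergence from power-law to logarithm-law in nonlinear scalar field equations}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 45--61.

\bibitem{WY} J. Wei and S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $S^N$}, J. Funct. Anal. \textbf{258} (2010), 3048--3081.

\end{thebibliography}

\end{document}
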